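\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cO}{\mathcal O}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Commutators, Barycenter method, and Simplicial volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
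We give a short proof of the theorem of S.~Kim and I.~Kim that barycentrically
straightened simplices of codimension one in a symmetric space of noncompact
type have uniformly bounded Jacobian, provided that five low dimensional
factors are absent. A commutator identity and a trace computation replace the
weak eigenvalue matching theorem and its combinatorics. The five exceptions
appear as the irreducible spaces whose dimension is at most three times their
rank. The same argument gives the known estimates in top degree and in rank $2$.
We also shorten the application to the simplicial volume of $\Q$-rank $1$
locally symmetric spaces.
\end{abstract}

\maketitle

\section{Introduction}

The barycenter method goes back to Douady and Earle \cite{DE}, and it became a
central tool of rigidity theory through the work of Besson, Courtois and Gallot
\cite{BCG95,BCG99} in negative curvature. Its applications rest on a uniform
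bound for a Jacobian. In higher rank, where Busemann functions are affine along
flats, such a bound was obtained in top degree by Connell and Farb
\cite{CF03,CF17}. Lafont and Schmidt \cite{LS06} used it to construct a
straightening $st_*$ of singular simplices and to prove Gromov's conjecture on
the positivity of the simplicial volume of closed locally symmetric spaces of
noncompact type.

For manifolds with cusps one also needs to control simplices of codimension $1$.
The aim of this paper is to give a simple proof of the following estimate, which
is the main theorem of Kim and Kim \cite{KK}. Throughout, $X$ is a symmetric
space of noncompact type, so that it has no Euclidean factor, and $n=\dim X$.

\begin{theorem}[{\cite[Theorem 1.1]{KK}}]\label{thm:main}
Suppose that none of
\begin{equation}\label{eq:five}
\mathbb H^2,\quad \mathbb H^3,\quad \SL_3\R/\SO(3),\quad \SL_4\R/\SO(4),\quad
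\mathrm{Sp}_4\R/\mathrm U(2)
\end{equation}
is a direct factor of $X$, and fix a Riemannian metric on $\Delta^{n-1}$. There
is a constant $C$, depending only on $X$ and this metric, such that
\[ |\Jac(st_{n-1}(f))(\delta)|\le C \]
for every singular simplex $f:\Delta^{n-1}\to X$ and every
$\delta\in\Delta^{n-1}$.
\end{theorem}

The proof in \cite{KK} extends the weak eigenvalue matching theorem of
\cite{CF17}. One moves a frame into a flat, replaces its members by nearby
singular vectors, and builds from root spaces an almost orthonormal frame
satisfying certain angle inequalities. The root spaces are selected by an
algorithm whose success is checked for each family of simple Lie groups, and
products require a separate argument. Lafont and Wang \cite{LW} make the
selection by Hall's marriage theorem. They bound the Jacobian in degrees at least
$n-\rank X+2$, which gives Theorem~\ref{thm:main} for irreducible spaces of rank
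at least $3$. Wang \cite{Wa} reaches lower degrees and most reducible spaces by
computing splitting ranks case by case. Both papers also pass through weak
eigenvalue matching.

Our proof needs no angle inequalities, no selection of root spaces and no
reduction to irreducible spaces. It consists of two independent statements.
Identify a tangent space of $X$ with $\fp$, where
$\mathfrak g=\mathfrak k\oplus\fp$ is the Cartan decomposition. For
$V\subset\fp$ let $Z(V)=\{w\in\fp \mid [V,w]=0\}$, and put
\[ d_X=\max\{\dim Z(V)+2\dim V \mid V\subset\fp
\text{ a nonzero abelian subspace}\}. \]
We say that \emph{the $d$-Jacobian is bounded} if the conclusion of
Theorem~\ref{thm:main} holds with $d$ in place of $n-1$.

\begin{theorem}\label{thm:criterion}
The $d$-Jacobian is bounded for every $d\ge d_X$.
\end{theorem}

\begin{proposition}\label{prop:trace}
Let $\rho$ be the minimum of $\dim Y/\rank Y$ over the irreducible factors $Y$
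of $X$. Then $n-\dim Z(V)\ge(\rho-1)\dim V$ for every abelian subspace
$V\subset\fp$.
\end{proposition}

Theorem~\ref{thm:main} follows because its hypothesis says exactly that
$\rho>3$. The classification of symmetric spaces is used only to recognize this.
Three other known estimates come from the same two statements.

\begin{corollary}\label{cor:others}
The $d$-Jacobian is bounded in each of the following cases.
\begin{enumerate}
\item $d=n$, and $X$ has no factor $\mathbb H^2$ or $\SL_3\R/\SO(3)$
\cite{CF03,CF17,LS06}.
\item $X$ has rank $1$ and $d\ge3$ \cite{BCG99}.
\item $X$ has rank $2$ and $d\ge\max\{6,t_X+2\}$, where $t_X$ is the largest
dimension of the parallel set of a geodesic \cite[Theorem 1.4]{KK}.
\end{enumerate}
\end{corollary}

The principal application of Theorem~\ref{thm:main} in \cite{KK} concerns the
locally finite simplicial volume $\|M\|_{\mathrm{lf}}$ of Gromov \cite{Gr82}. We
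include a short deduction of it from Stokes' theorem.

\begin{theorem}[{\cite[Theorem 1.6]{KK}}]\label{thm:Qrank}
For $X$ as in Theorem~\ref{thm:main} there is a constant $C$ such that every
oriented $\Q$-rank $1$ locally symmetric manifold $M$ covered by $X$ satisfies
$\Vol(M)\le C\|M\|_{\mathrm{lf}}$. In particular $\|M\|_{\mathrm{lf}}>0$.
\end{theorem}

The idea behind Theorem~\ref{thm:criterion} is the following. The Jacobian is
controlled by two endomorphisms attached to a measure $\mu$ on unit vectors $u$:
its second moment $H$, and the average $K$ of the Hessians of the corresponding
Busemann functions. Up to a constant, $\langle Kv,v\rangle$ dominates the average
of $|[u,v]|^2$. This integrand is quadratic in $u$, so its average depends on
$\mu$ only through $H$. Consequently an eigenvalue of $K$ bounds an eigenvalue of
$H$ whenever their eigenvectors fail to commute, and a count of dimensions
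provides enough such pairs.

Several ingredients come from earlier work. The plan of bounding two eigenvalues
of $H$ by each small eigenvalue of $K$ is due to Connell and Farb, and Lafont and
Wang already compare the eigenvalues on a subspace with those on the whole
tangent space. The condition $d\ge d_X$ is a form of the Hall condition in
\cite{LW,Wa}; in terms of Wang's splitting ranks,
$d_X=\max_{k\ge1}(\mathrm{srk}^k(X)+2k)$. Connell and Wang \cite{CW} compare
Busemann Hessians with curvature in order to match eigenvalues under a Ricci type
hypothesis. The Weyl group average in the proof of Proposition~\ref{prop:trace}
is a classical formula for the Coxeter number \cite[Ch.~V, \S6.2]{Bou}, with
multiplicities inserted. What we add is the direct passage from centralizers to
eigenvalues in Section~\ref{sec:proof}, and the use of that formula to estimate
all centralizers at once.

Section~\ref{sec:bary} recalls the straightening. In Section~\ref{sec:Q} we take
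the Jacobian bounds for granted and deduce Theorem~\ref{thm:Qrank}. The bounds
themselves are proved in Sections~\ref{sec:jac}--\ref{sec:other}, which do not
depend on Section~\ref{sec:Q}.

\section{Barycentric straightening}\label{sec:bary}

We first list the standard facts about symmetric spaces that will be used; see
\cite{Eb,He}. Let $G$ be the identity component of the isometry group of $X$.
Fix $x\in X$, with stabilizer $G_x$ and Cartan decomposition
$\mathfrak g=\mathfrak k\oplus\fp$. The metric on $T_xX=\fp$ extends to an inner
product on $\mathfrak g$ for which $\ad u$ is symmetric for all $u\in\fp$. A
maximal abelian subspace $\fa\subset\fp$, with set of positive roots $\Lambda^+$,
gives an orthogonal decomposition
$\fp=\fa\oplus\bigoplus_{\alpha\in\Lambda^+}\fp_\alpha$ such that
$(\ad u)^2=\alpha(u)^2$ on $\fp_\alpha$ for $u\in\fa$. Writing
$m_\alpha=\dim\fp_\alpha$, we therefore have
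\begin{equation}\label{eq:codim}
n-\dim Z(V)=\sum_{\alpha\in\Lambda^+,\ \alpha|_V\ne0}m_\alpha
\qquad\text{for } V\subset\fa.
\end{equation}
A vector $u\in\fp$ is \emph{regular} if $Z(u)$ is abelian.

Let $B(\cdot,\theta)$ be the Busemann function of $\theta\in\partial X$,
normalized to vanish at a fixed base point. If $u\in\fp$ is the unit vector
pointing to $\theta$, then the gradient of $B(\cdot,\theta)$ at $x$ is $-u$, and
its Hessian is the positive semidefinite square root
\[ A_u=\bigl((\ad u)^2|_{\fp}\bigr)^{1/2}. \]
Indeed, the Hessian sends $v$ to $-J'(0)$, where $J$ is the bounded Jacobi field
along the ray to $\theta$ with $J(0)=v$, and in a parallel frame the Jacobi
equation is $J''=A_u^2J$. Note that $|A_uv|=|[u,v]|$.

The Furstenberg boundary $\partial_FX$ is realized in $\partial X$ as the
$G$-orbit of the barycenter of a Weyl chamber. We identify it with the set
$\cO_x\subset\fp$ of unit vectors pointing to it, which is a single $G_x$-orbit
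of regular vectors. For a probability measure $\mu$ on $\partial_FX=\cO_x$,
define positive semidefinite symmetric endomorphisms of $\fp$ by
\[ \langle H_\mu v,w\rangle=\int\langle u,v\rangle\langle u,w\rangle\,d\mu(u),
\qquad K_\mu=\int A_u\,d\mu(u). \]
Then $\tr H_\mu=1$, and $K_\mu$ is the Hessian at $x$ of the smooth function
$g_\mu=\int B(\cdot,\theta)\,d\mu(\theta)$.

The $G_x$-invariant subspaces of $\fp$ are the sums of tangent spaces of
irreducible factors, and a regular vector has a nonzero component in every
factor. Hence $\cO_x$ spans $\fp$. Since $Z(\fp)=0$, both $H_\mu$ and $K_\mu$
are positive definite when $\mu$ has full support.

For $y\in X$ let $\nu(y)$ be the $G_y$-invariant probability measure on
$\partial_FX$. These are the Patterson--Sullivan measures of \cite{Al} used in
\cite{LS06,KK}. The function $g_{\nu(y)}$ has positive definite Hessian, and its
gradient at $y$ is fixed by $G_y$ and so vanishes. It is therefore strictly
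convex and tends to $+\infty$ at infinity. The same is then true of any convex
combination of such functions. As the standard simplex we use
\[ \Delta^k=\Bigl\{(a_0,\dots,a_k)\in\R^{k+1}\ \Big|\ a_i\ge0,\
\textstyle\sum a_i^2=1\Bigr\}. \]

\begin{definition}[\cite{LS06}]
Let $f:\Delta^k\to X$ be a singular simplex with vertices $x_0,\dots,x_k$. Its
\emph{straightening} $st_k(f)$ sends $(a_0,\dots,a_k)$ to the unique critical
point of $\sum a_i^2g_{\nu(x_i)}$.
\end{definition}

Straight simplices are smooth by the implicit function theorem, and $st=st_*$ is
a $G$-equivariant chain map. The geodesic homotopies from $f$ to $st(f)$ give an
equivariant operator $P$ with $\partial P+P\partial=st-\mathrm{id}$, which takes
smooth chains to smooth chains. Thus $st$ and $P$ descend to the quotients of $X$
by torsion-free discrete subgroups of $G$, and they commute with the covering
projections between these quotients.

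\section{$\Q$-rank $1$ lattices and simplicial volume}\label{sec:Q}

In this section $X$ is as in Theorem~\ref{thm:main}, and we assume that theorem
and Corollary~\ref{cor:others}(1). They provide bounds $C_{n-1}$ and $C_n$ for
the volumes of straight simplices of dimensions $n-1$ and $n$. Recall that
$\|M\|_{\mathrm{lf}}$ is the infimum of the $\ell^1$-norms $\|z\|$ of the locally
finite real fundamental cycles $z$ of $M$. Like the volume, it is multiplicative
under finite covers, so we may assume that $M=\Gamma\backslash X$ with
$\Gamma\subset G$.

\subsection{Cusps}
In $\Q$-rank $1$, precise reduction theory \cite[Proposition III.2.21]{BJ} gives
the following description of $M$. There are Busemann functions $b_1,\dots,b_q$
on $X$, and subgroups $\Gamma_i\subset\Gamma$ preserving $b_i$, such that for
all large $t$ the sets $\Gamma_i\backslash\{b_i\le-t\}$ embed disjointly in $M$.
If $E_t$ is their union, then $\Omega_t=M\setminus\operatorname{int}E_t$ is a
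compact submanifold with boundary, and the $\Omega_t$ exhaust $M$.

Consider the covering $\pi:\widehat M=\coprod_i\Gamma_i\backslash X\to M$. By
construction $E_t$ lifts to $\widehat M$, and we write $\widehat c$ for the lift
of a chain $c$ in $E_t$. The Laplacian of $b_i$ is a positive constant $h_i$: it
is the trace of some $A_u\neq0$, and the isometries which preserve $b_i$ up to an
additive constant act transitively on $X$. Let $\omega$ be the volume form of
$M$, and define an $(n-1)$-form on $\widehat M$ by
\[ \beta=h_i^{-1}\,\iota_{\nabla b_i}\pi^*\omega
\quad\text{on }\Gamma_i\backslash X. \]
Then $d\beta=\pi^*\omega$ and $|\beta|\le L:=\max_i h_i^{-1}$.

\subsection{The volume cocycle}
For a finite $n$-chain $c$ in $M$ whose boundary lies in $E_t$, put
\[ \Theta(c)=\int_{st(c)}\omega-\int_{st(\widehat{\partial c})}\beta. \]
The second term is the signed volume of the geodesic cones over the straightened
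boundary simplices, so this is a way of writing the cocycle of
\cite[Section 5]{KK} without a compactification.

\begin{lemma}\label{lem:Theta}
If $c$ represents the fundamental class of $(M,E_t)$, then
$\Theta(c)\ge\Vol(\Omega_t)$.
\end{lemma}

\begin{proof}
If $c$ is a boundary, both integrals vanish. If $c$ is a chain in $E_t$, they
cancel by Stokes' theorem applied to $st(\widehat c)$. Hence $\Theta$ is defined
on $H_n(M,E_t)\cong H_n(\Omega_t,\partial\Omega_t)$, and we may take $c$ from a
smooth triangulation of $\Omega_t$. Since $y=\widehat{\partial c}$ is a cycle,
\[ \int_{st(c)-c}\omega=\int_{P\partial c}\omega=\int_{Py}d\beta
=\int_{\partial Py}\beta=\int_{st(y)-y}\beta. \]
Therefore $\Theta(c)=\Vol(\Omega_t)-\int_y\beta$. The last integral is
nonpositive, because $\nabla b_i$ points into $\Omega_t$ along its boundary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Qrank}]
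Let $z$ be a locally finite fundamental cycle with $\|z\|<\infty$; if none
exists, there is nothing to prove. Let $z_t$ be the sum of the finitely many
terms of $z$ that meet $\Omega_t$. Then $\partial z_t=-\partial(z-z_t)$ lies in
$E_t$, and $z_t$ represents the fundamental class of $(M,E_t)$. By
Lemma~\ref{lem:Theta},
\[ \Vol(\Omega_t)\le C_n\|z_t\|+LC_{n-1}\|\partial z_t\|
\le C_n\|z\|+(n+1)LC_{n-1}\|z-z_t\|. \]
Letting $t\to\infty$ gives $\Vol(M)\le C_n\|z\|$.
\end{proof}

\section{The Jacobian estimate}\label{sec:jac}

We turn to Theorem~\ref{thm:criterion}. The Jacobian vanishes if $d>n$, so assume
$d\le n$. Any two Riemannian metrics on $\Delta^d$ are bi-Lipschitz equivalent,
so we may use the round one. For a probability measure $\mu$ on $\cO_x$, let
\[ 0\le\eta_1\le\dots\le\eta_n\le1\qquad\text{and}\qquad
0\le\lambda_1\le\dots\le\lambda_n \]
be the eigenvalues of $H_\mu$ and of $K_\mu$ respectively. The first step is the
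usual computation of \cite{BCG95,LS06}.

\begin{lemma}\label{lem:jac}
Let $\phi$ be the straight simplex with vertices $x_0,\dots,x_d$. Let
$\delta=(a_0,\dots,a_d)\in\Delta^d$, $x=\phi(\delta)$ and
$\mu=\sum a_i^2\nu(x_i)$. Then
\[ |\Jac(\phi)(\delta)|\le
2^d\,\frac{(\eta_{n-d+1}\cdots\eta_n)^{1/2}}{\lambda_1\cdots\lambda_d}. \]
\end{lemma}

\begin{proof}
Differentiate the identity $\sum a_i^2\,\nabla g_{\nu(x_i)}(\phi(\delta))=0$ in a
direction $w=(w_0,\dots,w_d)\in T_\delta\Delta^d$. For every $v\in T_xX$ we get
\[ \langle K_\mu D\phi(w),v\rangle
=2\sum_i w_ia_i\int\langle u,v\rangle\,d\nu(x_i)(u). \]
By the Cauchy--Schwarz inequality, the right side has absolute value at most
\[ 2|w|\Bigl(\sum_i a_i^2\int\langle u,v\rangle^2\,d\nu(x_i)(u)\Bigr)^{1/2}
=2|w|\,|H_\mu^{1/2}v|. \]
As $\mu$ has full support, $H_\mu$ and $K_\mu$ are invertible. Thus
$T=H_\mu^{-1/2}K_\mu D\phi$ has norm at most $2$, and
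$D\phi=K_\mu^{-1}H_\mu^{1/2}T$. The lemma follows, since a positive definite
symmetric endomorphism expands $d$-dimensional volume by at most the product of
its $d$ largest eigenvalues.
\end{proof}

Theorem~\ref{thm:criterion} is thereby reduced to the following inequality.

\begin{theorem}\label{thm:eigen}
Let $d_X\le d\le n$. There is a constant $C$, depending only on $X$, such that
for every $x\in X$ and every probability measure $\mu$ on $\cO_x$,
\[ \eta_{n-d+1}\cdots\eta_n\le C\,(\lambda_1\cdots\lambda_d)^2. \]
\end{theorem}

\section{Proof of Theorem~\ref{thm:eigen}}\label{sec:proof}

Since $G$ is transitive on $X$, we may fix $x$. Let $\kappa$ be the operator norm
of $A_u$, which is the same for all $u\in\cO_x$. Given $\mu$, choose orthonormal
bases $(e_l)$ and $(v_i)$ of $\fp$ with $H_\mu e_l=\eta_le_l$ and
$K_\mu v_i=\lambda_iv_i$.

\begin{lemma}[Commutator inequality]\label{lem:comm}
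For every $i$,
\[ \sum_{l=1}^n\eta_l\,|[e_l,v_i]|^2=\int|[u,v_i]|^2\,d\mu(u)
\le\kappa\lambda_i. \]
\end{lemma}

\begin{proof}
For the equality, expand $[u,v_i]=\sum_l\langle u,e_l\rangle[e_l,v_i]$ and note
that $\int\langle u,e_l\rangle\langle u,e_{l'}\rangle\,d\mu(u)$ equals $\eta_l$
if $l=l'$ and $0$ otherwise. For the inequality, integrate
$|[u,v_i]|^2=\langle A_u^2v_i,v_i\rangle\le\kappa\langle A_uv_i,v_i\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eigen}]
Put $c=n-d$. If the theorem fails, there are probability measures $\mu^{(m)}$ on
$\cO_x$, $m=1,2,\dots$, whose eigenvalues satisfy
\begin{equation}\label{eq:bad}
\eta^{(m)}_{c+1}\cdots\eta^{(m)}_n>
m\,\bigl(\lambda^{(m)}_1\cdots\lambda^{(m)}_d\bigr)^2.
\end{equation}
As $\cO_x$ is compact, we may pass to a subsequence along which $\mu^{(m)}$
converges weakly to a probability measure $\mu$, and the eigenvalues and
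eigenbases converge. Their limits $\eta_l,e_l,\lambda_i,v_i$ are eigenvalues and
orthonormal eigenbases for $\mu$.

Let $k\ge0$ be the number of $\lambda_i$ which vanish, and pick $u$ in the
support of $\mu$. By Lemma~\ref{lem:comm}, the vectors $v_1,\dots,v_k$ lie in
$Z(u)$, which is abelian because $u$ is regular. Fix $j$ with $1\le j\le k$.
Then $V_j=\mathrm{span}(v_1,\dots,v_j)$ is abelian, so
\[ \dim Z(V_j)\le d_X-2j\le d-2j. \]
In particular $2j\le d$, and the $d-2j+1$ independent vectors
$e_{c+2j},\dots,e_n$ cannot all lie in $Z(V_j)$. Hence $[e_l,v_i]\ne0$ for some
$l\ge c+2j$ and some $i\le j$. For large $m$, Lemma~\ref{lem:comm} applied to
$\mu^{(m)}$ now gives
\[ \eta^{(m)}_{c+2j-1}\le\eta^{(m)}_{c+2j}\le\eta^{(m)}_l
\le\frac{\kappa\,\lambda^{(m)}_i}{|[e^{(m)}_l,v^{(m)}_i]|^2}
\le D_j\,\lambda^{(m)}_j,\qquad\text{where }
D_j=\frac{2\kappa}{|[e_l,v_i]|^2}. \]
Multiply these bounds over $j=1,\dots,k$, and bound the remaining $\eta$'s by
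$1$. We obtain
\[ \eta^{(m)}_{c+1}\cdots\eta^{(m)}_n\le
\biggl(\frac{D_1\cdots D_k}{\lambda^{(m)}_{k+1}\cdots\lambda^{(m)}_d}\biggr)^2
\bigl(\lambda^{(m)}_1\cdots\lambda^{(m)}_d\bigr)^2, \]
with empty products equal to $1$. The first factor on the right stays bounded as
$m\to\infty$, since $\lambda_{k+1},\dots,\lambda_d$ are positive. This
contradicts \eqref{eq:bad}.
\end{proof}

Together with Lemma~\ref{lem:jac}, this proves Theorem~\ref{thm:criterion}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

It remains to estimate the dimensions of centralizers.

\begin{proof}[Proof of Proposition~\ref{prop:trace}]
Choose a maximal abelian subspace $\fa$ containing $V$, and consider the
quadratic form
\[ S(v)=\sum_{\alpha\in\Lambda^+}m_\alpha\frac{\alpha(v)^2}{|\alpha|^2},
\qquad v\in\fa. \]
Let $\fa=\bigoplus\fa_Y$ be the decomposition along the irreducible factors $Y$
of $X$. Each root vanishes on all the summands but one, so $S$ is the direct sum
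of its restrictions to them. The restriction to $\fa_Y$ is invariant under the
Weyl group of $Y$, which acts irreducibly, and hence it is a multiple of
$|v|^2$. Its trace is the sum of the $m_\alpha$ over the positive roots of $Y$,
that is, $\dim Y-\rank Y$. The multiple is therefore $\dim Y/\rank Y-1$, and
$S(v)\ge(\rho-1)|v|^2$ on all of $\fa$. Summing over an orthonormal basis of $V$
and using \eqref{eq:codim}, we get
\[ (\rho-1)\dim V\le\sum_{\alpha\in\Lambda^+}m_\alpha
\frac{\bigl|\alpha|_V\bigr|^2}{|\alpha|^2}
\le\sum_{\alpha\in\Lambda^+,\ \alpha|_V\ne0}m_\alpha=n-\dim Z(V). \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Cartan's list \cite[Chapter X]{He}, the irreducible spaces $Y$ with
$\dim Y\le3\rank Y$ are precisely the five spaces \eqref{eq:five}. Their
dimensions and ranks are, in order,
\begin{equation}\label{eq:dims}
(2,1),\quad(3,1),\quad(5,2),\quad(9,3),\quad(6,2).
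\end{equation}
So the hypothesis gives $\rho>3$. By Proposition~\ref{prop:trace}, every nonzero
abelian subspace $V$ satisfies $\dim Z(V)+2\dim V<n$. Hence $d_X\le n-1$, and
Theorem~\ref{thm:criterion} applies.
\end{proof}

\begin{remark}
The five spaces can also be read off from root systems. In rank $1$ the condition
$\dim Y\le3$ leaves $\mathbb H^2$ and $\mathbb H^3$. In rank $r\ge2$ the
condition is $\sum_{\alpha\in\Lambda^+}m_\alpha\le2r$. The irreducible root
systems of rank $r\ge2$ with at most $2r$ positive roots are $A_2$, $A_3$ and
$B_2$, which have $3$, $6$ and $4$ of them. All multiplicities must then be $1$
(those of $A_2$ are equal to each other), so the group is split.
\end{remark}

\section{Top degree and symmetric spaces of low rank}\label{sec:other}

\begin{proof}[Proof of Corollary~\ref{cor:others}]
By Theorem~\ref{thm:criterion} it is enough to check that $d\ge d_X$. In case
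(1), the list \eqref{eq:dims} shows that $\rho\ge3$, and so $d_X\le n$ by
Proposition~\ref{prop:trace}. In rank $1$, a nonzero abelian subspace $V$ is a
line and $Z(V)=V$, so $d_X=3$. In rank $2$, either $V$ is a plane and $Z(V)=V$,
or $V$ is a line and $Z(V)$ is the tangent space of the parallel set of the
corresponding geodesic. Thus $d_X=\max\{6,t_X+2\}$.
\end{proof}

\begin{remark}
Let $W\subset T_xX$ have dimension $d\ge d_X$, and let $H^W_\mu$ and $K^W_\mu$ be
the restrictions to $W$ of the two quadratic forms. By Cauchy's interlacing
theorem, $\det H_\mu^W\le\eta_{n-d+1}\cdots\eta_n$ and
$\det K_\mu^W\ge\lambda_1\cdots\lambda_d$. So Theorem~\ref{thm:eigen} also gives
$\det H^W_\mu\le C(\det K^W_\mu)^2$, which is the form of the estimate in
\cite[Theorem 6.1]{KK}. The constant comes from a compactness argument, and we
do not compute it.
\end{remark}

\end{document}
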